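\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
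\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title[Brill-Noether for blowups along a cubic]{Brill-Noether for del Pezzo surfaces and blowups of the plane along a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_m$ be the blowup of $\PP^2$ at $m$ very general points of a smooth cubic. For every $m \geq 3$, every polarization and every Chern character of positive rank, we compute the cohomology of a general semistable sheaf on $X_m$. This covers the del Pezzo surfaces of low degree, the blowup at nine very general points, and surfaces with $K^2$ arbitrarily negative. The answer is a recursion that holds on every generically smooth component of the stack of torsion-free sheaves, with no prioritary hypothesis. We also show that the recursion can be carried out by a finite calculation with Chern characters.
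\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X = X_m$ be the blowup of $\PP^2$ at $m \geq 3$ points of a smooth cubic, and let $D \in |-K_X|$ be the strict transform of the cubic. Throughout the paper we assume that
\begin{equation}\tag{G}\label{G}
\text{the restriction map } \Pic(X) \to \Pic(D) \text{ is injective.}
\end{equation}
This holds when the points are very general on the cubic. The blowup at nine very general points of $\PP^2$ is of this form, and so is every del Pezzo surface of degree at most $6$ (Lemma \ref{surface}). Let $M_{X,H}(\bv)$ be the moduli space of Gieseker $H$-semistable sheaves of Chern character $\bv$. We answer two questions: (1) what accounts for the cohomology of a general sheaf in $M_{X,H}(\bv)$, and (2) how that cohomology is calculated from $\bv$ and $H$.

\subsection{Higher rank Brill-Noether theory}
A sheaf is \textit{non-special} if at most one of its cohomology groups is nonzero. In rank at least $2$, the cohomology of a general semistable sheaf was found for $\PP^2$ in \cite{GH} and for Hirzebruch surfaces in \cite{CH20}. Characters with $\chi = 0$ on other rational surfaces are studied in \cite{CH18}. Our starting point is the theorem of Levine and Zhang \cite{LZ}. It classifies the non-special characters on $X_m$ for $m \leq 5$, among those represented by a sheaf that is prioritary for every Weyl group translate of the line class $L$. For larger $m$, Zhao \cite{Zhao} obtained non-speciality results for collinear points, and for general points with polarizations close to $L$. The cohomology of line bundles on $X_m$ is due to Harbourne \cite{Har}.

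The prioritary hypothesis in \cite{LZ} makes the general sheaf balanced on every $(-1)$-curve and on the fibers of every ruling. For large $m$, semistable sheaves do not have this property. Already on $X_8$, an unbalanced ruling makes certain twists of the pullback of $\Omega_{\PP^2}$ special \cite{FHH}. We therefore work with subsheaves in place of twists.

For a sheaf $\cE$ and an integer $j$, let $\cE^{(j)} \subset \cE$ be the largest subsheaf that has no nonzero map to $\cO_C(j-1)$ for any $(-1)$-curve $C$. We call a torsion-free sheaf \textit{generic} if it is a very general point of a generically smooth component of the stack of sheaves (Definition \ref{generic}). A very general semistable, slope semistable, or prioritary sheaf is generic.

\begin{theorem}[Brill-Noether, Theorem \ref{main}]\label{intro main}
Let $m \geq 3$ be arbitrary, and let $\cE$ be a generic torsion-free sheaf on $X_m$.
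\begin{enumerate}
\item We have $h^0(\cE) = h^0(\cE^{(0)})$.
\end{enumerate}
Suppose $\cE = \cE^{(0)} \neq 0$. Let $j$ be the largest integer such that $\cE^{(j)}$ has full rank, and let $\cE'$ be the saturation of $\cE^{(j+1)}$.
\begin{enumerate}
\item[(2)] If $j = 0$ or $\cE|_D$ is nef, then $h^0(\cE) = \max\{\chi(\cE), h^0(\cE')\}$.
\item[(3)] Otherwise $\cE = \cE_+ \oplus \cE_-$, where $\cE_+|_D$ is nef, $\cE_- \neq 0$, and $\cE_-|_D$ has nonpositive slopes. For any such decomposition, $h^0(\cE) = h^0(\cE_+) + h^0(\cE_-(K_X))$.
\end{enumerate}
The sheaves on the right hand sides are generic, and the recursion terminates.
\end{theorem}

When $m \leq 9$, the recursion collapses to the formula
\[
h^0(\cE) = \max_{j \geq 0}\ \chi\big(\text{saturation of } \cE^{(j)} \text{ in } \cE^{(0)}\big)
\]
(Corollary \ref{formula}). For larger $m$, restriction to the negative curves no longer detects speciality. Example \ref{example} is a general stable bundle on $X_{15}$ that is special, although its first Chern class is nef and its restrictions to $D$ and to all $(-1)$-curves are nef and have no $H^1$.

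We do not degenerate to direct sums of line bundles, as is done in \cite{CH18, LZ}. We use the fact that subsheaves cut out by a torsion pair deform with a generic sheaf. This idea comes from the theory of general representations of algebras \cite{Sch, CBS, BKT}. The anticanonical curve supplies the necessary vanishing of $\Ext^2$, much as it does for rigid sheaves in \cite{KO}.

\subsection{The numerical form}
The Chern characters of the sheaves in Theorem \ref{intro main} can be found by following generic Harder-Narasimhan filtrations across walls, in the spirit of \cite{Yos, MW, CH21}.

\begin{theorem}[Theorem \ref{numerical}, Corollary \ref{semistable}]
There is an algorithm, involving only arithmetic with Chern characters, that takes $m$, a polarization $H$ on $X_m$ and a character $\bv$ of positive rank with $M_{X,H}(\bv) \neq \emptyset$, and returns $h^0$, $h^1$ and $h^2$ of the general sheaf in $M_{X,H}(\bv)$. The same is true for the general sheaf that is prioritary with respect to a ruling.
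\end{theorem}

In particular, this decides which characters are non-special for every $m$. We do not treat points in special position on the cubic. Nor do we treat ten or more general points of $\PP^2$, where the problem contains the SHGH conjecture.

\subsection{Outline}
Sections \ref{prelims} and \ref{surfaces} fix notation and collect facts about $X_m$. In Section \ref{generic sheaves}, we study generic sheaves and show that they split according to their restriction to $D$. Section \ref{vanishing} contains the vanishing theorems, from which we deduce Theorem \ref{intro main} in Section \ref{BN}. The algorithm is given in Section \ref{algorithm}.

\section{Preliminaries}\label{prelims}

\subsection*{Conventions}
We work over $\CC$, and sheaves are coherent. We write $K = K_X$, and $L, E_1, \ldots, E_m$ for the usual basis of $\Pic(X)$. A \textit{ruling} is the fiber class $F$ of a map $X \to \PP^1$ with general fiber $\PP^1$. A torsion-free sheaf is \textit{$F$-prioritary} if $\Ext^2(\cE,\cE(-F)) = 0$. A sheaf is \textit{unobstructed} if $\Ext^2(\cE,\cE) = \Hom(\cE,\cE(K))^*$ vanishes. Our reference for stability is \cite{HL}.

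\subsection{Numerical invariants}
In positive rank we set $\nu = c_1/r$ and $\Delta = \nu^2/2 - \ch_2/r$. For sheaves of any rank, Riemann-Roch can be written as
\begin{equation}\label{RR}
\chi(A,Q) = r(A)\chi(Q) + r(Q)\big(\chi(A(K)) - r(A)\big) - c_1(A).c_1(Q).
\end{equation}

\subsection{Bundles on an elliptic curve}
A vector bundle $V$ on $D$ is the direct sum of its Harder-Narasimhan (HN) factors. It is \textit{nef} if their slopes are all $\geq 0$, and \textit{negative} if they are all $<0$. The part of slope $0$ is a direct sum of \textit{isotypic parts}. Each of these is an iterated self-extension of a line bundle $M \in \Pic^0(D)$, which we call a \textit{factor} of $V$. If $M \in \Pic^0(D)$ is not a factor, then $\hom(M,V)$ is the degree of the positive part of $V$, and $-\ext^1(M,V)$ is the degree of the negative part. A sheaf on $X$ is \textit{$D$-nef} if its restriction to $D$ is nef modulo torsion.

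\begin{lemma}\label{separate}
Let $V$ be a negative bundle on $D$, and let $w$ be a nonzero vector in the fiber at a point $p$. For all but finitely many $M \in \Pic^0(D)$, there is a map $\psi: V \to M$ with $\psi(w) \neq 0$.
\end{lemma}

\begin{proof}
Let $V'$ be the kernel of $w: V^* \to \cO_p$. Nonzero quotient bundles of $V^*$ have degree at least $1$, so $V'$ is nef. Hence $H^1(V' \otimes M) = 0$ for all but finitely many $M$.
\end{proof}

\subsection{Torsion classes}
A sheaf on $X$ is \textit{small} if it is supported on the union of $D$ and a finite set, and \textit{admissible} if it has no nonzero small subsheaf. If $Q$ is admissible, then the equation of $D$ gives an injection $Q(K) \to Q$.

\begin{mydef}
A subsheaf $S \subset \cE$ is \textit{distinguished} if $\cE/S$ is admissible and $\Hom(S,\cE/S) = 0$.
\end{mydef}

For a distinguished subsheaf with quotient $Q$, we have
\begin{equation}\label{ext2}
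\Ext^2(Q,S) = \Hom(S,Q(K))^* = 0.
\end{equation}
The terms of an HN filtration of a torsion-free sheaf are distinguished.

By a \textit{torsion class} we mean a class of sheaves that is closed under quotients and extensions and contains the small sheaves. Every sheaf has a largest subsheaf in a given torsion class, and this subsheaf is distinguished. We write $\langle A_1, \ldots, A_n \rangle$ for the smallest torsion class containing the $A_i$. If $Q$ is admissible and $\Hom(A_i,Q) = 0$ for all $i$, then no member of this class has a nonzero map to $Q$.

\section{Blowups along a cubic}\label{surfaces}

Parts (1) and (2) of the next lemma go back to \cite{Har}.

\begin{lemma}\label{surface}
\begin{enumerate}
\item Every curve on $X$ meets $D$. Every integral curve other than $D$ with negative self-intersection is a $(-1)$-curve.
\item A class $c \in \Pic(X)$ that is nonnegative on all $(-1)$-curves is effective. It is nef if also $c.D \geq 0$.
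\item Every del Pezzo surface of degree at most $6$ has a smooth anticanonical curve satisfying \eqref{G}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from \eqref{G} and adjunction.

(2) By \eqref{G}, no three of the points are collinear. So the quadratic transformation centered at any three of them presents $X$ again as a blowup of the same kind. In each presentation $c.L \geq 0$, because $L$ is a sum of $(-1)$-curves. Choose one that minimizes $c.L$, and write $c = dL - \sum a_iE_i$ with $a_1 \geq \cdots \geq a_m \geq 0$. Then $d \geq a_1+a_2+a_3$. Hence $c$ is a nonnegative integral combination of the effective classes $L$, $L-E_1$, $2L-E_1-E_2$ and $3L - E_1 - \cdots - E_i$ with $i \geq 3$. The last assertion follows from (1).

(3) Blow up general points to reach degree $1$, and then blow up the base point of the anticanonical pencil. The result is an elliptic fibration with integral fibers. A class that is trivial on the generic fiber is a multiple of the fiber class. If it is pulled back from the original surface, then it is orthogonal to the last exceptional curve, so it is zero. Thus a very general fiber satisfies \eqref{G}.
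\end{proof}

\begin{mydef}
Let $\cN$ be the torsion class of sheaves $W$ with $\Hom(W,\cO_C(-1)) = 0$ for all $(-1)$-curves $C$. For a sheaf $\cE$, let $\cE^{(j)}$ and $\Gamma_j(\cE)$ be its largest subsheaves in $\cN \otimes \cO(jD)$ and in $\langle \cO(jD) \rangle$, respectively.
\end{mydef}

Since $D.C = 1$, this agrees with the notation of the introduction. Both filtrations are decreasing in $j$, and $\Gamma_j(\cE) \subset \cE^{(j)}$. The quotient $\cE/\Gamma_j(\cE)$ receives no nonzero map from $\cO(jD)$.

\begin{lemma}\label{numerics}
Let $W \in \cN$.
\begin{enumerate}
\item The class $c_1(W)$ is effective. If $W$ is torsion-free or $H^0(W) = 0$, then $c_1(W)$ is nonnegative on all $(-1)$-curves.
\item We have $H^2(W) = 0$ and $\hom(W,\cO) \leq r(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\chi(W,\cO_C(-1)) = -c_1(W).C$ and $\Ext^2(W,\cO_C(-1)) = \Hom(\cO_C,W)^*$. This gives the second assertion. For the first, apply the second and Lemma \ref{surface} to $W$ modulo torsion.

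(2) The class $N = \sum_i (L-E_i)$ is positive on every curve, and it is a sum of curves of the form $E_i$ and $L-E_i-E_j$. So a torsion-free quotient $I$ of $W$ has $c_1(I).N \geq 0$, and therefore $\Hom(W,\cO(K)) = 0$. Let $h = \hom(W,\cO)$, and let $I$ be the image of the universal map $W \to \cO^h$. Since $-c_1(I)$ is effective, it is zero. Thus $I$ has constant Pl\"ucker coordinates and generically spans a trivial subbundle. The components of the universal map are linearly independent, so $h = r(I)$.
\end{proof}

In particular, if $\cE \neq 0$ is torsion-free, then $\cE^{(j)}$ does not have full rank for $j \gg 0$. Combining (2) with \eqref{RR} gives the following inequality.

\begin{corollary}\label{inequality}
Let $A, Q \in \cN$ satisfy $H^0(A(K)) = H^0(Q) = 0$, and suppose one of $c_1(A)$, $c_1(Q)$ is nef. Then $\chi(A,Q) \leq -r(A)\,h^1(Q)$. \qed
\end{corollary}

\section{Generic sheaves}\label{generic sheaves}

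\subsection{Subsheaves and quotients}
Fix a countable algebraically closed field $k \subset \CC$ over which the cubic and the points are defined. All line bundles and $(-1)$-curves on $X$ are defined over $k$. Let $\Coh_X$ be the stack of sheaves on $X$.

\begin{mydef}\label{generic}
An admissible sheaf $\cE$ is \textit{generic} if $\Coh_X$ is smooth at $\cE$, and $\cE$ lies in no nowhere dense closed substack defined over $k$.
\end{mydef}

Twists of generic sheaves by line bundles are generic, and so are duals of generic vector bundles. Two generic sheaves on the same component are conjugate under $\Aut(\CC/k)$, so we may replace one by the other. By semicontinuity, they have the cohomology of the general sheaf of that component.

\begin{rmk}\label{examples of generic}
We have $K.H < 0$ for every polarization $H$, so $\mu_H$-semistable sheaves are unobstructed. So are $F$-prioritary sheaves. Hence a very general sheaf on any component of either stack is generic. If $r \geq 2$, it is locally free. Indeed, the sheaves of colength $n$ in their double dual have codimension at least $2rn - (r+1)n$ by \cite{EL}. In that case $h^2(\cE) = h^0(\cE^*(K))$, and $\cE^*(K)$ is generic. It is therefore enough to compute $h^0$.
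\end{rmk}

\begin{prop}\label{inherit}
Let $\cE$ be generic.
\begin{enumerate}
\item If $A$ is a line bundle, $s \in \Hom(A,\cE)$ and $\xi \in \Ext^1(\cE,\cE)$, then $\xi \circ s = 0$.
\item If $\cE = \cE_1 \oplus \cE_2$, then both summands are generic and $\Ext^1(\cE_1,\cE_2) = 0$.
\item Let $S \subset \cE$ be distinguished, with quotient $Q$. Then $S$ and $Q$ are generic, and $(S,Q)$ is a generic point of $\Coh_X \times \Coh_X$. The natural map $\Ext^1(\cE,\cE) \to \Ext^1(S,Q)$ is zero, and
\begin{equation}\label{excess}
\ext^2(\cE,\cE) = \ext^2(S,S) + \ext^2(Q,Q) + \chi(S,Q).
\end{equation}
We may assume that $S$ and $Q$ are defined over a countable algebraically closed field $k' \supset k$, and that the class of $\cE$ in $\Ext^1(Q,S)$ is generic over $k'$.
\end{enumerate}
\end{prop}

\begin{proof}
Regard $\cE$ as a geometric generic fiber of a versal family over a smooth $k$-variety. After shrinking the base, $\Hom(A,\cE)$ and $\End(\cE)$ form vector bundles compatible with base change. So $s$ extends to every first order deformation, which is (1).

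The scheme of idempotents in the bundle of algebras $\End(\cE)$ is smooth over the base, and conjugacy classes are open in its fibers. So the direct sum map $\Coh_X \times \Coh_X \to \Coh_X$ is smooth at $(\cE_1,\cE_2)$, and this point is generic. Surjectivity on tangent spaces gives $\Ext^1(\cE_1,\cE_2) = 0$. This is (2).

For (3), consider the stack of short exact sequences. Its map to the middle term is a relative Quot scheme, and it is unramified at our sequence because $\Hom(S,Q) = 0$. Being unramified over a reduced generic point, it is \'etale there. So $S$ extends to every first order deformation of $\cE$, which is the stated vanishing. By \eqref{ext2}, the map to the outer terms is smooth at our sequence, with fiber $[\Ext^1(Q,S)/\Hom(Q,S)]$ of dimension $-\chi(Q,S)$. This gives the genericity statements. Finally, $\Coh_X$ has dimension $\ext^2(W,W) - \chi(W,W)$ at a smooth point $W$, and comparing dimensions gives \eqref{excess}.
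\end{proof}

\begin{lemma}\label{locally free}
A generic torsion-free sheaf $\cE$ is locally free along $D$ and along every $(-1)$-curve.
\end{lemma}

\begin{proof}
The scheme of quotients of $\cE^{**}$ of a given finite length is irreducible \cite{EL}. So $\cE$ is a limit of sheaves that are locally free along the given curve. This is an open condition defined over $k$.
\end{proof}

\subsection{Splitting}

\begin{lemma}\label{lifting}
Let $\cE$ be generic.
\begin{enumerate}
\item If $\cE|_D \cong V_1 \oplus V_2$ and $\det V_1$ is defined over $k$, then $\cE = \cE_1 \oplus \cE_2$ with $\cE_i|_D \cong V_i$.
\item If $S \subset \cE$ is distinguished and $S|_D$ is a direct summand of $\cE|_D$, then $S$ is a direct summand of $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may choose the decomposition of $\cE|_D$ so that it spreads out over an \'etale cover of a dense open subset of the versal base. Let $\epsilon$ be the projection onto $V_1$. The determinant of $V_1$ is constant in the family, so $\tr(\epsilon \circ \xi|_D) = 0$ in $H^1(\cO_D)$ for all $\xi \in \Ext^1(\cE,\cE)$. In the exact sequence
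\[
\End(\cE) \to \End(\cE|_D) \to \Ext^1(\cE,\cE(K)),
\]
the second map is Serre dual to $\xi \mapsto \xi|_D$. Hence $\epsilon$ lifts to some $\theta \in \End(\cE)$. Write $\cE = \cE_1 \oplus \cE_2$ with $\theta$ invertible on $\cE_1$ and nilpotent on $\cE_2$. This proves (1).

For (2), take $V_1 = S|_D$, whose determinant comes from $\Pic(X)$. The map $\theta$ preserves $S$. The nilpotent summand of $S$ and the invertible summand of $\cE/S$ restrict to zero on $D$. They have finite support by Lemma \ref{surface} (1), so they vanish. Thus $\cE_1 = S$.
\end{proof}

\begin{corollary}\label{torsion}
\begin{enumerate}
\item The torsion subsheaf of a generic sheaf is a direct summand.
\item Let $S$ be a distinguished subsheaf of a generic torsion-free sheaf $\cE$. Then its saturation $P$ is distinguished. If $S, \cE \in \cN$, then $P \in \cN$.
\item A generic sheaf $T$ supported on $(-1)$-curves is a direct sum of sheaves $T_C$ supported on pairwise disjoint $(-1)$-curves $C$.
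\end{enumerate}
\end{corollary}

\begin{proof}
(1) The torsion subsheaf is distinguished, and the quotient is locally free along $D$. So the sequence splits on $D$.

(2) By (1), we have $\cE/S \cong P/S \oplus \cE/P$. Hence $\Hom(S,\cE/P) = 0$, and $P/S$ is a quotient of $\cE$.

(3) The largest subsheaf $T_C$ supported on $C$ is distinguished. Distinct $(-1)$-curves meet $D$ in distinct points by \eqref{G}, so $T_C$ is a summand. For $C \neq C'$, the groups $\Hom$ and $\Ext^2$ from $T_C$ to $T_{C'}$ vanish by purity, and $\Ext^1$ vanishes by Proposition \ref{inherit} (2). Thus $c_1(T_C).c_1(T_{C'}) = 0$ by \eqref{RR}.
\end{proof}

\begin{prop}\label{splitting}
A generic torsion-free sheaf $\cE$ is a direct sum of sheaves whose restrictions to $D$ are semistable.
\end{prop}

\begin{proof}
We first show that the component of $\cE$ is dominated by a family over a rational $k$-variety. By Proposition \ref{inherit} (3), this property passes from a distinguished subsheaf and its quotient to the whole sheaf. So we may replace $\cE$ by an HN factor for the slope $\nu.F$, where $F = L-E_1$. Then $\cE$ is $F$-prioritary, so it is balanced on $E_2, \ldots, E_m$ by \cite[Lemma 4]{Wal}. Let $\pi: X \to \mathbb{F}_1$ contract these curves. After a twist, \cite[Lemma 6]{Wal} gives a distinguished subsheaf $\pi^*\pi_*\cE$ with quotient $\bigoplus \cO_{E_i}(-1)^{d_i}$. By the relative Beilinson resolution for $\mathbb{F}_1 \to \PP^1$, a positive twist of $\pi_*\cE$ is the cokernel of an injection between two direct sums of line bundles. Varying this map gives the required family.

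For the generic member of the family, the determinant of each HN factor of the restriction to $D$ defines a map from a rational variety to $\Pic(D)$. This map is constant, so Lemma \ref{lifting} applies.
\end{proof}

\begin{lemma}\label{maximal rank}
Let $\cE$ be generic and torsion-free, and let $\Lambda \subset \cE$ be saturated and distinguished, with quotient $Y$. Let $k'$ be as in Proposition \ref{inherit} (3).
\begin{enumerate}
\item For very general $M \in \Pic^0(D)$, the connecting map $\Hom(M,Y|_D) \to \Ext^1(M,\Lambda|_D)$ has maximal rank.
\item Suppose $\cE$ is $D$-nef and $\Lambda$ is not. Then there are an $M \in \Pic^0(D)$ not defined over $k'$ and a map $v: M \to \cE|_D$ whose projection to $Y|_D$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction $\Ext^1(Y,\Lambda) \to \Ext^1_D(Y|_D,\Lambda|_D)$ is surjective, since $\Ext^2(Y,\Lambda(K)) = \Hom(\Lambda,Y)^* = 0$. So $\cE|_D$ is an extension that is generic over $k'$.

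Now let $A$, $B$ and $M$ be any bundles on $D$ defined over $k'$, with $M$ of rank $1$. For each nonzero $s: M \to B$, the map $\Ext^1(B,A) \to \Ext^1(M,A)$ is surjective. In a linear space of linear maps, every member sends the kernel of a member of largest rank into its image. Hence a generic extension of $B$ by $A$ induces a map $\Hom(M,B) \to \Ext^1(M,A)$ of maximal rank. Part (1) follows by semicontinuity in $M$.

For (2), write $\Lambda|_D = A_+ \oplus A_-$ with $A_+$ nef and $A_- \neq 0$ negative. The bundle $V = \cE|_D/A_+$ is nef. It suffices to find a nonzero map $M \to V$ with $M$ not defined over $k'$. Such a map lifts to $\cE|_D$ because $\Ext^1(M,A_+) = 0$, and it cannot land in $A_-$. If $\deg V > 0$, then any such $M$ will do. Otherwise $V$ is semistable of degree $0$. So is the preimage $V' \subset V$ of the positive part $B$ of $Y|_D$. Since $V'$ is a generic extension of $B$ by $A_-$, we have $\Hom(M,V') = 0$ for all $M \in \Pic^0(D)$ defined over $k'$. Any degree $0$ line subbundle of $V'$ is therefore as required.
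\end{proof}

\section{Vanishing theorems}\label{vanishing}

\subsection{Sheaves with $H^0(Y(K)) = 0$}
Let $Y$ be generic with $H^0(Y(K)) = 0$, and let $s$ be a section that does not lie in the torsion subsheaf. By Corollary \ref{torsion} (1) and Lemma \ref{locally free}, the map $s|_D: \cO_D \to Y|_D$ is injective. Write $Y/s$ for the cokernel of $s$. Since $H^1(\cO(K)) = 0$, the sheaf $(Y/s)(K)$ has no sections. It is admissible, and so
\begin{equation}\label{cokernel}
\Ext^2(Y/s,A) = \Hom(A,(Y/s)(K))^* = 0 \quad \text{for all } A \in \langle \cO \rangle.
\end{equation}

\begin{prop}\label{key}
Let $Y \in \cN$ be generic, with $H^0(Y(K)) = 0$.
\begin{enumerate}
\item If $Y$ is $D$-nef, then it is unobstructed.
\item If $Y$ has a section $s$ outside its torsion subsheaf, then $H^1(Y) = 0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use noetherian induction on quotients of $Y \neq 0$. The spaces $\Hom(Y(nD),Y)$ form a decreasing chain in $\End(Y)$. An element of all of them vanishes near $D$, so it is zero. Let $n \geq 0$ be maximal with $\Hom(Y(nD),Y) \neq 0$. Let $A \neq 0$ be the largest subsheaf of $Y$ in $\langle \cO, Y(nD) \rangle \subset \cN$, and put $Q = Y/A$.

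Neither generator maps nontrivially to $Y(K)$, so $\Hom(A,Y(K)) = 0$ and $A$ is unobstructed. We have $H^0(Q) = 0$, so $Q$ is unobstructed by induction. As $Q$ is $D$-nef, $c_1(Q)$ is nef by Lemmas \ref{surface} and \ref{numerics}. Now \eqref{excess} and Corollary \ref{inequality} give $\ext^2(Y,Y) = \chi(A,Q) \leq 0$.

(2) First suppose $Y$ is $D$-nef. Put $A = \Gamma_0(Y)$ and $Q = Y/A$. As in (1), the sheaves $A$, $Q$ and $Y$ are unobstructed, and
\[
0 = \chi(A,Q) \leq -r(A)\,h^1(Q).
\]
Since $r(A) > 0$, we get $H^1(Q) = 0$. The map $\Ext^1(Y,A) \to H^1(A)$ given by $s$ is surjective by \eqref{cokernel}. It factors through the map $\Ext^1(A,A) \to H^1(A)$, which is zero by Proposition \ref{inherit} (1). So $H^1(A) = 0$, and $H^1(Y) = 0$.

In general, write $Y = T \oplus Y_+ \oplus Y_-$, where $T$ is torsion, $Y_\pm$ are torsion-free, $Y_+|_D$ is nef and $Y_-|_D$ is negative. Then $H^0(Y_-) = H^0(Y_-(K)) = 0$. So $Y_+ \neq 0$, and $H^1(T \oplus Y_+) = 0$ by the first case. The class $c_1(Y_+)$ is nef, and $\Ext^1(Y_+,Y_-) = 0$. Therefore $0 \leq \chi(Y_+,Y_-) \leq -r(Y_+)\,h^1(Y_-)$.
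\end{proof}

\begin{prop}\label{first vanishing}
Let $\cE \in \cN$ be generic and torsion-free. If $\cE$ has a section $s$ outside the saturation of $\Gamma_1(\cE)$, then $H^1(\cE) = 0$.
\end{prop}

\begin{proof}
Put $A = \Gamma_1(\cE) \in \langle \cO \rangle$ and $Y = \cE/A$. By Proposition \ref{key}, we have $H^1(Y) = 0$. By \eqref{cokernel}, the image of $s$ in $Y$ induces a surjection $\Ext^1(Y,A) \to H^1(A)$. So the composite $\Ext^1(Y,A) \to H^1(A) \to H^1(\cE)$ is surjective. It factors through the map $\xi \mapsto \xi \circ s$ on $\Ext^1(\cE,\cE)$, which is zero.
\end{proof}

\subsection{Twisting by the canonical class}
In this subsection, $\cE \in \cN$ is generic and torsion-free, and $\cE^{(1)}$ has full rank. We put
\[
\cE^\flat = \cE(K)^{(0)} = \cE^{(1)}(K), \qquad T = \cE(K)/\cE^\flat.
\]

\begin{lemma}\label{flat}
We have $T \cong \bigoplus_{C \subset \Sigma} \cO_C(-1)^{n_C}$, where $\Sigma$ is a sum of disjoint $(-1)$-curves and $n_C > 0$. In particular, $\cE^\flat$ and $\cE(K)$ have the same cohomology. Moreover, $\cO_D$ is not a factor of $\cE|_D$.
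\end{lemma}

\begin{proof}
The torsion sheaf $T$ has no nonzero subsheaf in $\cN$, so it is supported on $(-1)$-curves. By Corollary \ref{torsion}, $T = \bigoplus T_C$ with disjoint supports. Since $T(D) \in \cN$, the locally free part of $T_C|_C$ has degrees at least $-1$. For $a \geq 1$, the sheaf $I_C^aT_C/I_C^{a+1}T_C$ is a quotient of $T_C|_C(a)$, so it lies in $\cN$. Hence $I_CT_C = 0$, and $T_C$ is a sum of copies of $\cO_C(-1)$.

If $\cO_D$ were a factor of $\cE|_D$, then Lemma \ref{lifting} and \eqref{G} would give a nonzero summand $W$ of $\cE$ with $c_1(W) = 0$. Then $W^\flat$ would have full rank in $W(K)$, contradicting the effectivity of $c_1(W^\flat)$.
\end{proof}

\begin{lemma}\label{gamma}
Let $\Lambda^\flat \subset \cE^\flat$ be a saturated distinguished subsheaf in $\cN$, with unobstructed quotient $Y^\flat$. Let $\Lambda$ be the saturation of $\Lambda^\flat(D)$ in $\cE$, and put $Y = \cE/\Lambda$. Then $\Lambda$ is distinguished and lies in $\cN$, and the notation is consistent: $\Lambda^\flat = \Lambda(K)^{(0)}$ and $Y^\flat \cong Y(K)^{(0)}$. For every map $\gamma: \Lambda^\flat \to \cE|_D$, the following hold.
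\begin{enumerate}
\item The composite $\Lambda^\flat \to \cE|_D \to T(D)|_D$ lifts to a map $\Lambda^\flat \to T(D)$.
\item If $u \in H^0(\Lambda^\flat(nK))$, then $\gamma(u)$ lifts to $H^0(\cE(nK))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $Q = \cE(K)/\Lambda^\flat$ is an extension of $T$ by $Y^\flat$, so $\Lambda^\flat$ is distinguished in $\cE(K)$. By Corollary \ref{torsion}, $\Lambda$ is distinguished and lies in $\cN$, and $Q \cong \Lambda(K)/\Lambda^\flat \oplus Y(K)$. The first summand embeds in $T$, and $Q^{(0)} = Y^\flat$. This proves the consistency of the notation.

There are no nonzero maps from $Y^\flat$ or $T$ to $Y^\flat(K)$ or $T(K)$, and $\Hom(\Lambda^\flat,Q(K)) = 0$. Hence $\Ext^2(Q,\cE(K)) = \Hom(\cE(K),Q(K))^* = 0$. So the boundary $\partial\gamma \in \Ext^1(\Lambda^\flat,\cE(K))$ for the sequence
\[
0 \to \cE(K) \to \cE \to \cE|_D \to 0
\]
is the restriction of a class $\xi \in \Ext^1(\cE(K),\cE(K))$. The obstruction in (1) is the image of $\xi$ in $\Ext^1(\Lambda^\flat,T)$. It vanishes by Proposition \ref{inherit} (3), applied to $\cE^\flat \subset \cE(K)$. The obstruction in (2) is $\xi \circ u$, which vanishes by Proposition \ref{inherit} (1).
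\end{proof}

\begin{prop}\label{stays nef}
If $\cE$ is $D$-nef, then so is $\cE^\flat$.
\end{prop}

\begin{proof}
For a sum $\Sigma'$ of disjoint $(-1)$-curves, either $D + \Sigma'$ is nef or $D.(D+\Sigma') < 0$.

First suppose $\cE^\flat$ is unobstructed. The sheaf $T$ is also unobstructed, so \eqref{excess} gives
\[
0 \leq \chi(\cE^\flat,T) = -\sum n_C\, c_1(\cE^\flat).C.
\]
Thus every summand $W$ of $\cE^\flat$ has $c_1(W).\Sigma = 0$. If $D+\Sigma$ is nef, then $c_1(W).D = c_1(W).(D+\Sigma) \geq 0$, and we conclude by Proposition \ref{splitting}. Otherwise $\cE(-D-\Sigma)|_D$ is nef. It maps generically onto $\cE^\flat|_D$, so the latter is nef.

In general we use induction on the rank. Let $\Lambda^\flat$ be maximal among the proper saturated distinguished subsheaves of $\cE^\flat$ that lie in $\cN$. We claim that the quotient $Y^\flat$ is unobstructed. If not, let $n \geq 1$ be maximal with $\Hom(Y^\flat(nD),Y^\flat) \neq 0$. The largest subsheaf of $\cE^\flat$ in $\langle \Lambda^\flat, Y^\flat(nD) \rangle$ strictly contains $\Lambda^\flat$. It is killed by every map $\cE^\flat \to Y^\flat(K)$, so its saturation is proper. This contradicts maximality, by Corollary \ref{torsion} (2).

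So Lemma \ref{gamma} applies, and $Y^\flat$ is $D$-nef by the first case. We may assume $\Lambda^\flat$ is not $D$-nef. By induction, $\Lambda$ is not $D$-nef. Let $v: M \to \cE|_D$ be given by Lemma \ref{maximal rank} (2). Choose a nonzero summand $W$ of $\Lambda^\flat$, defined over $k'$, with $W|_D$ negative. Let $\Sigma'$ be the sum of the curves $C \subset \Sigma$ for which $v$ has nonzero image in $T_C(D)|_D$.

Let $C \subset \Sigma'$, and suppose the nef bundle $W|_C$ has a summand of positive degree. Take a nonzero vector $w$, defined over $k'$, in the fiber of the positive part at $C \cap D$. Since $M$ is not defined over $k'$, Lemma \ref{separate} gives $\psi: W \to M$ with $\psi(w) \neq 0$. Extend $\psi$ by zero to $\Lambda^\flat$, and apply Lemma \ref{gamma} (1) to $v \circ \psi$. We obtain a map $W \to \cO_C^{n_C}$ that does not kill $w$, which is impossible. Hence $c_1(W).\Sigma' = 0$.

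It follows that $c_1(W).(D+\Sigma') < 0$. Since $c_1(W)$ is effective, $D + \Sigma'$ is not nef, and $M(-D-\Sigma')$ has positive degree. By the definition of $\Sigma'$, the map $v$ sends this line bundle into $\cE^\flat|_D$, with nonzero projection to $Y^\flat|_D$. So for very general $M' \in \Pic^0(D)$, the connecting map $\Hom(M',Y^\flat|_D) \to \Ext^1(M',\Lambda^\flat|_D)$ is not injective. It is surjective by Lemma \ref{maximal rank} (1). Therefore $\Ext^1(M',\cE^\flat|_D) = \Ext^1(M',Y^\flat|_D) = 0$.
\end{proof}

\begin{prop}\label{second vanishing}
Let $\cE \in \cN$ be generic, torsion-free and $D$-nef. Suppose that for some $i \geq 1$, the subsheaf $\cE^{(i)}$ has full rank and $r(\Gamma_i(\cE)) > r(\Gamma_{i+1}(\cE))$. Then $H^1(\cE) = 0$.
\end{prop}

\begin{proof}
By Lemma \ref{flat}, we have $H^1(\cE|_D) = 0$, so it suffices to show $H^1(\cE^\flat) = 0$. The sheaf $\cE^\flat$ is $D$-nef by Proposition \ref{stays nef}. We use induction on the rank, and then on $i$. If $i \geq 2$, then $\cE^\flat$ satisfies the hypotheses with $i-1$ in place of $i$. So assume $i = 1$.

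Let $\Lambda^\flat$ be the saturation of $\Gamma_1(\cE^\flat)$ in $\cE^\flat$, with quotient $Y^\flat$. Since $Y^\flat$ is a summand of $\cE^\flat/\Gamma_1(\cE^\flat)$, we have $H^0(Y^\flat(K)) = 0$. By hypothesis $\Gamma_0(\cE^\flat)$ maps nontrivially to $Y^\flat$, so $H^0(Y^\flat) \neq 0$. By Proposition \ref{key}, $Y^\flat$ is unobstructed and $H^1(Y^\flat) = 0$. We may assume $\Lambda^\flat \neq 0$.

Suppose $\Lambda^\flat$ is $D$-nef. It has smaller rank than $\cE$, and it satisfies the hypotheses for the largest $i' \geq 1$ such that $\Gamma_{i'}(\Lambda^\flat)$ has full rank. So $H^1(\Lambda^\flat) = 0$, and we are done.

Suppose $\Lambda^\flat$ is not $D$-nef. In the notation of Lemma \ref{gamma}, $\Lambda$ is not $D$-nef by Proposition \ref{stays nef}. Let $v: M \to \cE|_D$ be given by Lemma \ref{maximal rank} (2), and let $W$ be a nonzero summand of $\Lambda^\flat$, defined over $k'$, with $W|_D$ negative. Since $\Gamma_1(\Lambda^\flat)$ has full rank, $H^0(W(K)) \neq 0$. Choose a nonzero $u \in H^0(W(nK))$ defined over $k'$, with $n \geq 1$ maximal. Then $u|_D \neq 0$, and Lemma \ref{separate} gives $\psi: W \to M$ with $\psi(u) \neq 0$. By Lemma \ref{gamma} (2), the section $v(\psi(u))$ lifts to a section of $\cE(nK)$ that does not lie in $\Lambda(nK)$. Its image in $H^0(\cE(K)) = H^0(\cE^\flat)$ does not lie in $\Lambda^\flat$. Now $H^1(\cE^\flat) = 0$ by Proposition \ref{first vanishing}.
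\end{proof}

\section{Brill-Noether}\label{BN}

\begin{theorem}[Brill-Noether]\label{main}
Let $\cE$ be a generic torsion-free sheaf on $X$.
\begin{enumerate}
\item We have $H^0(\cE) = H^0(\cE^{(0)})$.
\end{enumerate}
Suppose $0 \neq \cE \in \cN$. Let $j$ be the largest integer such that $\cE^{(j)}$ has full rank, and let $\cE'$ be the saturation of $\cE^{(j+1)}$.
\begin{enumerate}
\item[(2)] If $j = 0$ or $\cE$ is $D$-nef, then either $H^1(\cE) = 0$ or $H^0(\cE) = H^0(\cE')$. Consequently, $h^0(\cE) = \max\{\chi(\cE),h^0(\cE')\}$.
\item[(3)] Otherwise $\cE = \cE_+ \oplus \cE_-$, where $\cE_+$ is $D$-nef, $\cE_- \neq 0$, and $\cE_-|_D$ has nonpositive slopes. For any such decomposition, $h^0(\cE) = h^0(\cE_+) + h^0(\cE_-(K))$.
\end{enumerate}
The sheaves $\cE^{(0)}$, $\cE'$, $\cE_+$ and $\cE_-(K)$ are generic, and the recursion terminates.
\end{theorem}

\begin{proof}
Part (1) holds because $\cO \in \cN$.

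For (2), suppose $s$ is a section outside $\cE'$. Then $s$ is outside the saturation of $\Gamma_{j+1}(\cE)$. If it is outside the saturation of $\Gamma_1(\cE)$, then $H^1(\cE) = 0$ by Proposition \ref{first vanishing}. Otherwise $r(\Gamma_i(\cE)) > r(\Gamma_{i+1}(\cE))$ for some $1 \leq i \leq j$. Then $j \geq 1$, so $\cE$ is $D$-nef, and $H^1(\cE) = 0$ by Proposition \ref{second vanishing}. The formula follows because $H^2(\cE) = 0$.

In (3), a decomposition exists by Proposition \ref{splitting}. Since $j \geq 1$, Lemma \ref{flat} shows that $\cO_D$ is not a factor of $\cE_-|_D$. Hence $H^0(\cE_-|_D) = 0$.

Genericity follows from Proposition \ref{inherit} and Corollary \ref{torsion}. Fix an ample $H$. An application of (2) or (3), followed by (1), lowers the pair $(r, c_1.H)$ in the lexicographic order. Both entries are nonnegative on $\cN$, so the recursion terminates.
\end{proof}

\begin{corollary}\label{formula}
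If $\cE$ is generic and torsion-free, then $h^0(\cE)$ is the maximum of $\chi(S)$ over the subsheaves $S \subset \cE$ that lie in $\cN$. If $m \leq 9$, the maximum is attained by the saturation of $\cE^{(j)}$ in $\cE^{(0)}$ for some $j \geq 0$.
\end{corollary}

\begin{proof}
For $S \in \cN$ we have $\chi(S) \leq h^0(S) \leq h^0(\cE)$, and the recursion produces a subsheaf in $\cN$ for which equality holds. If $m \leq 9$, then $D$ is nef. Every generic torsion-free sheaf in $\cN$ is then $D$-nef by Lemma \ref{numerics} and Proposition \ref{splitting}, so case (3) does not occur.
\end{proof}

\begin{exmp}\label{example}
Let $m = 15$ and $F = L-E_1$, so that $D^2 = -6$. Consider a very general extension
\[
0 \to \cO(D+F) \to \cE \to \cO(2F) \to 0.
\]
The line bundle $\cO(F-D)$ has no cohomology, and $\cO(D-F)$ has only $H^1$, of dimension $8$. So $\cE$ is unobstructed, all of its deformations are such extensions, and $\cE$ is generic. The nef classes $F$ and $3F+D$ have degrees $-2$ and $2$ on $F-D$. Hence some ample class $H_0$ is orthogonal to $F-D$. Since the extension does not split, $\cE$ is $\mu_H$-stable for $H$ near $H_0$ with $H.F > H.D$.

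The class $c_1(\cE) = 3F+D$ is nef, and $\cE \in \cN$. As $\cE$ is indecomposable, Proposition \ref{splitting} and Lemma \ref{lifting} show that $\cE|_D$ is semistable of degree $0$ and has no cohomology. We have $j = 0$, $\chi(\cE) = 1$ and $\cE' = \cO(D+F)$. Case (3) applies to $\cE'$ and gives $h^0(\cE') = h^0(\cO(F)) = 2$. Thus $h^0(\cE) = 2$ and $h^1(\cE) = 1$.
\end{exmp}

\section{The numerical theorem}\label{algorithm}

\subsection{Harder-Narasimhan types}
We use two kinds of stability $\tau$ for torsion-free sheaves. For a ruling $F$, we compare the slopes $\nu.F$. For an ample $H$ and $B \in \Pic(X)_\QQ$, we compare the pairs $(\nu.H,\ \chi/r + \nu.B)$ lexicographically. The latter is the twisted stability of \cite{MW}, and $B = 0$ gives Gieseker stability. Let $\cM_\tau(\bv)$ be the stack of $\tau$-semistable sheaves of character $\bv$.

The \textit{$\tau$-type} of a sheaf is the list $(\bv_1,\ldots,\bv_l)$ of characters of its HN factors. Since $K.F$ and $K.H$ are negative, each $\cM_\tau(\bv)$ is smooth of dimension $-\chi(\bv,\bv)$. By \eqref{ext2}, if all $\cM_\tau(\bv_a)$ are nonempty, then the sheaves of a given type form a stack of dimension
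\begin{equation}\label{strata}
-\chi(\bv,\bv) + \sum_{a<b}\chi(\bv_a,\bv_b).
\end{equation}

The next proof applies Mukai's connectedness argument, in the form given in \cite{KLS}, to the pairs of \cite{JS}.

\begin{prop}\label{irreducible}
The stack $\cM_\tau(\bv)$ is empty or irreducible.
\end{prop}

\begin{proof}
If $\tau = F$, the sheaves are $F$-prioritary, and this is \cite[Proposition 2]{Wal} (in rank $1$, the irreducibility of the Hilbert scheme). Let $\tau = (H,B)$ and $n \gg 0$. Consider the pairs $(\cE,s)$, where $\cE \in \cM_\tau(\bv)$ and $s \in H^0(\cE(nH))$ lies in no proper subsheaf with the same $\tau$-invariants. They form an open substack $P$ of a vector bundle over $\cM_\tau(\bv)$, and every $\cE$ occurs. The pairs have no automorphisms. The moduli space of semistable sheaves is a projective GIT quotient \cite{MW}, and $P$ is the relative GIT quotient of the vector bundle over it for the determinant character. So $P$ is a smooth projective fine moduli space, of dimension $d = \chi(\bv(nH)) - \chi(\bv,\bv)$. It suffices to show that $P$ is connected.

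For $x = (\cE,s)$ and $y = (\cE_1,s_1)$, let $R(x,y)$ be the shifted cone of
\[
R\Hom(\cE,\cE_1) \oplus \CC \to H^0(\cE_1(nH)), \qquad (\phi,\lambda) \mapsto \phi(s) - \lambda s_1.
\]
It has cohomology in degrees $0$ and $1$, and Euler characteristic $1-d$. Its $H^0$ is nonzero exactly when $x = y$. Fix $x$ and let $y$ vary in a component $Z$ of $P$. Then $R(x,-)$ is a map of vector bundles $A^0 \to A^1$ on $Z$ whose ranks differ by $d-1$. If $x \in Z$, this map fails to be injective only at $x$, so $c_d(A^1-A^0) > 0$ by the Porteous formula. If $x \notin Z$, its cokernel is a bundle of rank $d-1$, so $c_d(A^1-A^0) = 0$. By Grothendieck-Riemann-Roch, this number does not depend on $x$. Hence $Z = P$.
\end{proof}

\begin{prop}\label{wall crossing}
One can decide numerically whether $\cM_\tau(\bv)$ is empty. From the type of a generic torsion-free sheaf for one stability, one can compute its type for any other.
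\end{prop}

\begin{proof}
Let $\tau'$ be a small perturbation of $\tau$. By this we mean that $\tau = F$ and $\tau' = (F+\varepsilon H,0)$, or that $\tau = (H,B)$ and $\tau' = (H,B+\varepsilon B')$. The $\tau'$-filtration refines the $\tau$-filtration, so the $\tau$-type is obtained from the $\tau'$-type by adding up consecutive terms. Conversely, the HN factors of a generic sheaf are generic. So its $\tau'$-type is obtained by replacing each term $\bv$ of the $\tau$-type by the $\tau'$-type of the dense stratum of $\cM_\tau(\bv)$. By Proposition \ref{irreducible} and \eqref{strata}, this is the only nonempty stratum with $\sum_{a<b}\chi(\bv_a,\bv_b) = 0$.

The Bogomolov inequality and the Hodge index theorem leave an explicit finite list of candidates for this stratum, as in \cite[Section 4.C]{HL}. (For $\tau = F$ they bound the differences $\nu(\bv_a)-\nu(\bv_b)$ modulo $F$, and the ordering and the equation bound the multiples of $F$.) The stack $\cM_\tau(\bv)$ is nonempty if and only if some candidate, possibly $(\bv)$, is nonempty. The stack $\cM_{\tau'}(\bv)$ is nonempty if and only if $\cM_\tau(\bv)$ is nonempty and every candidate with $l \geq 2$ is empty. By induction on the rank, both emptiness and types can thus be transferred between $\tau$ and $\tau'$ in either direction.

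To join $F$ to $(H,B)$, follow the polarizations $H_t = (1-t)F + tH$. Cross each wall $H_t$ through the stabilities $(H_t,s(H-F))$, which agree with Gieseker stability on the two sides for $s \ll 0$ and $s \gg 0$ \cite{MW}. At $t = 1$, move the twist linearly to $B$. Each character has finitely many numerical walls on this path \cite[Sections 4.C and 5.3]{HL}. By Grothendieck's boundedness lemma, a given sheaf has finitely many types along it. So finitely many transfers suffice.

It remains to decide whether $\cM_F(\bv)$ is empty. Choose one component $C$ of each singular fiber, and let $f_C$ be the fractional part of $\nu.C$. Then $\cM_F(\bv)$ is nonempty if and only if
\[
\nu.F \in \ZZ \quad \text{and} \quad \Delta \geq \tfrac12 \sum_C f_C(1-f_C).
\]
Indeed, contracting these curves reduces the claim to a Hirzebruch surface, by \cite[Lemma 6]{Wal} and \cite[Section 4.2]{LZ}. There $\Delta \geq 0$ is necessary \cite{CH20}. It is sufficient, as one sees from twists and elementary modifications of $\cO^{r-1} \oplus \cO(aF)$.
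\end{proof}

We may now speak of \textit{the type} of a generic torsion-free sheaf, without naming the stability.

\subsection{Restriction to curves}

\begin{lemma}\label{order}
Let $\cE$ be generic and torsion-free, and let $C$ be a $(-1)$-curve.
\begin{enumerate}
\item Let $S \subset \cE$ be distinguished, with saturation $P$. If $P/S$ has a quotient $\cO_C(e)$, then every summand of $(\cE/P)|_C$ has degree at most $e$.
\item Let $F$ be a ruling with $F.C = 0$, and let $G_1,\ldots,G_l$ be the HN factors of $\cE$ for $F$. Then $\cE|_C \cong \bigoplus G_a|_C$, and each $G_a|_C$ is balanced. For $a < b$, every degree in $G_a|_C$ is at least every degree in $G_b|_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\cE/S \cong P/S \oplus \cE/P$, so $\Ext^1(P/S,\cE/P) = 0$. This group contains $\Ext^1(\cO_C(e),\cE/P) = H^0((\cE/P)|_C(-e-1))$.

(2) The $G_a$ are generic and $F$-prioritary, so they are balanced on $C$ by \cite[Lemma 4]{Wal}. Let $P \neq 0$ be a term of the filtration, and let $\cO_C(e)^n$ be the part of $P|_C$ of least degree. Let $S$ be the kernel of $P \to \cO_C(e)^n$. Then $S|_C$ has degrees greater than $e$, and $\Hom(S,\cE/P) = 0$ by comparing slopes. So $S$ is distinguished, and (1) gives the inequalities. These force the filtration to split on $C$.
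\end{proof}

\begin{lemma}\label{cut}
Let $\cE$ be generic and torsion-free. Let $H$ be an ample class that lies on no wall for the factors of the $\mu_H$-HN filtration. Choose a term $\Lambda$ of this filtration, possibly $0$ or $\cE$, such that $Y = \cE/\Lambda$ has the least degree on $D$. Then $\cE \cong \Lambda \oplus Y$, the bundle $\Lambda|_D$ is nef, and $Y|_D$ has nonpositive slopes.
\end{lemma}

\begin{proof}
All summands of an HN factor $G_a$ have the same total slope, so $G_a|_D$ is semistable by Proposition \ref{splitting}. For very general $M$, Lemma \ref{maximal rank} (1) gives
\[
\ext^1(M,\cE|_D) = \max\{\ext^1(M,(\cE/G_1)|_D),\ -\deg \cE|_D\}.
\]
By induction, $-\ext^1(M,\cE|_D)$ is the least degree on $D$ of a quotient of $\cE$ by a term of the filtration. Applying this to $\Lambda$ and to $Y$ gives $\Ext^1(M,\Lambda|_D) = \Hom(M,Y|_D) = 0$. This proves the claims about slopes.

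Suppose $\Lambda|_D$ and $Y|_D$ have a common factor $M_0 \in \Pic^0(D)$. Since $(\Lambda,Y)$ is a generic point of the product, $M_0$ is defined over $k$. By Lemma \ref{lifting}, the two $M_0$-isotypic parts come from summands of $\Lambda$ and $Y$. By \eqref{G}, these summands have the same total slope, contradicting $\mu_{H,\min}(\Lambda) > \mu_{H,\max}(Y)$. Hence $\Ext^1(Y|_D,\Lambda|_D) = \Hom(\Lambda|_D,Y|_D)^* = 0$, and we conclude by Lemma \ref{lifting} (2).
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{numerical}
For a generic torsion-free sheaf $\cE$, the number $h^0(\cE)$ can be computed from the type of $\cE$ in finitely many numerical steps.
\end{theorem}

\begin{proof}
Let $\sC_0$ be the set of curves $E_i$ and $L-E_i-E_{i'}$, and let $\sC \supset \sC_0$ be a finite set of $(-1)$-curves. In Steps 1--3, we define $\cN$ and $\cE^{(j)}$ using only the curves in $\sC$. In Step 4 we choose $\sC$.

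\textit{Step 1: the type of $\cE^{(j)}$.} By Lemma \ref{order} (2), the type determines $\cE|_C$ for each $C \in \sC$. Suppose its part of least degree is $\cO_C(e)^n$ with $e < j$. Replace $\cE$ by the kernel of $\cE \to \cO_C(e)^n$, which is distinguished and contains $\cE^{(j)}$. For a ruling $F$ with $F.C = 0$, this subtracts $n_a\ch(\cO_C(e))$ from the $a$-th term of the $F$-type, where $n_a$ is the multiplicity of $\cO_C(e)$ in $G_a|_C$.

Each $L-E_i$ is a sum of two curves in $\sC_0$. So $\cE^{(j)}$ lies in the part of the HN filtration for $L-E_i$ with slopes at least $2j$. Replace $\cE$ by that part whenever it is proper, giving this operation priority. It lowers the rank. When it is not available, the integer $c_1.\sum(L-E_i)$ is bounded below, and the first operation lowers it. So the process stops, and it stops at $\cE^{(j)}$.

\textit{Step 2: the type of $\cE'$.} Let $S = \cE^{(j+1)}$ and $\rho = r(S)$. By Corollary \ref{torsion}, we have $\cE'/S = \bigoplus T_C$ for disjoint curves $C \in \sC$. Every map from $\cE'$ to $\cO_C(e)$ with $e \leq j$ factors through $T_C$, and such a nonzero map exists if $T_C \neq 0$. In that case Lemma \ref{order} (1) shows that $\cE'|_C$ consists of the $\rho$ summands of $\cE|_C$ of highest degree. If $T_C = 0$, these $\rho$ summands all have degree greater than $j$. So we know which $T_C$ are nonzero, and we know $\cE'|_C$ for those $C$.

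Adding the $T_C$ to $S$ one at a time gives a chain of distinguished subsheaves of $\cE'$. Each is obtained from the next by repeating the first operation of Step 1 along a single curve $C$. These operations preserve the ranks of the $G_a$. By Lemma \ref{order} (2), the ranks determine how the summands of $\cE'|_C$ are distributed among the $G_a$. So the operations can be undone on types.

\textit{Step 3: the types of $\cE_\pm$.} Lemma \ref{cut} decides whether $\cE$ is $D$-nef. If it is not, the lemma gives a decomposition as in Theorem \ref{main} (3), together with the types of the summands.

\textit{Step 4: the choice of $\sC$.} If $m \leq 8$, take all $(-1)$-curves. In general, the proof of Theorem \ref{main} uses curves outside $\sC$ only through Lemma \ref{numerics} (1); part (2) of that lemma needs only $\sC_0$. Part (1) is applied only to sheaves obtained from $\cE^{(0)}$ by three operations: passing to a subsheaf in $\cN$, dividing by such a subsheaf or by torsion, and replacing $W$ by $W(K)^{(0)}$. The degrees of $c_1$ on the nef classes $L, L-E_1, \ldots, L-E_m$ are nonnegative on $\cN$, so these operations do not increase them.

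These classes form a basis of $\Pic(X)$. Hence all the first Chern classes concerned lie in a finite box, determined by the sheaf $\cE^{(0)}$ that Step 1 computes for $\sC_0$. For each class in the box that is negative on some $(-1)$-curve, add one such curve to $\sC$. The Cremona reduction in Lemma \ref{surface} decides whether there is one, and finds it. A class in the box that is nonnegative on $\sC$ is then nonnegative on all $(-1)$-curves. So Lemma \ref{numerics} holds wherever it is used, and Theorem \ref{main} holds for this $\sC$. Steps 1--3 carry out its recursion.
\end{proof}

\begin{corollary}\label{semistable}
Let $\cE$ be a general $H$-semistable sheaf, or a general $F$-prioritary sheaf, of character $\bv$. Then all $h^i(\cE)$ can be computed from $\bv$ and $H$, respectively $\bv$ and $F$.
\end{corollary}

\begin{proof}
We may take $\cE$ generic. In the semistable case its type is $(\bv)$. In the prioritary case, $\cE$ is balanced on the general fiber by \cite[Lemma 4]{Wal}. If $\nu.F \in \ZZ$, its $F$-type is $(\bv)$. Otherwise it is the unique nonempty type $(\bv_1,\bv_2)$ whose slopes differ by $1$ and which satisfies $\chi(\bv_1,\bv_2) = 0$. Uniqueness holds because such sheaves are prioritary and the prioritary stack is irreducible. Theorem \ref{numerical} now gives $h^0(\cE)$.

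In rank $1$, we have $h^2(\cE) = h^0(\cO(K-c_1))$. In higher rank, by Remark \ref{examples of generic}, we need the type of $\cE^*$. The dual of a prioritary bundle is prioritary, so assume $\cE$ is $H$-semistable. Choose $H'$ near $H$ and on no wall. Let $S \neq 0$ be a term of the $\mu_{H'}$-HN filtration of $\cE$, with quotient $Q$. Both are $\mu_H$-semistable of the same slope, so $\Ext^1(\cE,\cE) \to \Ext^1(S,Q)$ is surjective. Thus $\Ext^1(S,Q) = 0$. As $\Hom(S,Q^{**}) = 0$, the sheaf $Q$ is locally free. So the $\mu_{H'}$-HN factors of $\cE^*$ are the duals of those of $\cE$.

It remains to see that the Gieseker type of a generic $\mu_{H'}$-semistable sheaf is determined by its character $\mathbf{w}$. Its terms have the same total slope. For $a < b$, the numbers $\chi(\bv_a,\bv_b) = r_ar_b(1-\Delta_a-\Delta_b)$ are nonpositive, and their sum is zero. So $l \leq 2$. If $l = 2$, then $\Delta_2 = 1-\Delta_1$, and a stable factor $W$ of the first term has $\Delta(W) = \Delta_1 < 1/2$. There is at most one such $W$ with a given total slope, since any two would admit nonzero maps in both directions. This determines $\Delta_1$, $\Delta_2$ and the ranks. Moreover $\chi(W,\mathbf{w}) > 0$ and $\Delta(W) < \Delta(\mathbf{w})$, so no sheaf has type $(\mathbf{w})$. Hence exactly one candidate type is nonempty, and Proposition \ref{wall crossing} identifies it. Finally, $h^1$ is given by Riemann-Roch.
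\end{proof}

\end{document}
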